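\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\SL}{SL}

\title[Inner amenability is not elementary]{A short proof that inner amenability is not an elementary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring showed that a countable amenable ICC group can be elementarily equivalent to a countable ICC group that is not inner amenable. We give a short, direct proof by comparing the degrees of the two off-diagonal entries of a $2\times 2$ matrix.
\end{abstract}
\maketitle

\section{Introduction}

By a \textbf{mean} on a set we understand a finitely additive probability measure defined on all of its subsets. A group $G$ is \textbf{amenable} if it carries a mean invariant under left translation, and \textbf{inner amenable} if $G\setminus\{1\}$ carries a mean invariant under conjugation. It is \textbf{ICC} if each element other than $1$ has infinitely many conjugates. Groups are \textbf{elementarily equivalent} when no first-order sentence in the language of groups tells them apart.

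The purpose of this note is to give a simpler proof of the following theorem of Goldbring \cite[Theorem 1.1]{goldbring}:

\begin{thm}\label{main}
There exist a countable amenable ICC group $G$ and a countable ICC group $H$ that is elementarily equivalent to $G$ but is not inner amenable.
\end{thm}

We keep Goldbring's groups, which are $\SL_2$ of two algebraically closed fields of characteristic $2$, and his reason for their elementary equivalence. The substance of the theorem is that $H$ is not inner amenable. In \cite{goldbring}, this is deduced from three results: that $H$ is not amenable; that a group acting with an invariant mean and amenable stabilizers is amenable (Rosenblatt \cite{rosenblatt}); and that nontrivial elements of $H$ have abelian centralizers. The first two are quoted, and the third is proved by a case analysis of Jordan forms due to Jekel. A second case analysis gives the ICC property. (Another route is through Tucker-Drob's structure theorem for inner amenable linear groups \cite{TD}, together with the simplicity and, again, the nonamenability of $H$.)

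Our proof uses none of these results. We exhibit one subset of $H$ to which a conjugation-invariant mean would have to give mass at least $\frac12$ and at most $\frac37$, and the ICC property of both groups then follows formally. The only facts we quote are that locally finite groups are amenable and that algebraically closed fields of equal characteristic are elementarily equivalent \cite[Section 2.2]{marker}.

The whole proof is in Section 2. Sections 3 and 4 are supplements, in which the same subset yields the two applications from \cite{goldbring}, now with explicit constants.

\section{Proof of the main theorem}

Let $K$ be the algebraic closure of $\bb F_2$, let $F$ be the algebraic closure of the rational function field $\bb F_2(t)$, and put
$$G:=\SL_2(K),\qquad H:=\SL_2(F).$$

Rational functions have a degree, given by $\deg(p/q):=\deg p-\deg q$ and $\deg 0:=-\infty$. Fix a basis $(e_i)$ of $F$ as a vector space over $\bb F_2(t)$, and define the \textbf{degree} of $\sum_i f_ie_i\in F$ to be $\max_i\deg f_i$. Nonzero elements of $F$ then have integer degree, and the usual rules for rational functions, applied in each coordinate, give
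\begin{equation}\label{degree}
\begin{aligned}
\deg(t^nx)&=n+\deg x,\\
\deg(x+y)&=\deg x\quad\text{if }\deg x>\deg y.
\end{aligned}
\end{equation}

Now set
$$A:=\left\{\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in H\setminus\{1\}\ :\ \deg b\leq \deg c\right\}.$$
We will conjugate $A$ by the matrices
$$w:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u_n:=\begin{pmatrix}1&t^n\\0&1\end{pmatrix}\quad(n\geq 1).$$
As the characteristic is $2$, each of these lies in $H$ and is its own inverse.

\begin{lem}\label{key}
Let $g\in H\setminus\{1\}$. Then:
\begin{enumerate}
\item[(i)] $g\in A\cup wAw$;
\item[(ii)] $g\in u_nAu_n$ for at most three values of $n\geq 1$.
\end{enumerate}
\end{lem}

The idea of looking for such a set goes back to Murray and von Neumann \cite[Section 6.2]{MvN}, who used a subset of the free group with two conjugates covering the nontrivial elements and three conjugates that are disjoint; see also Effros \cite{effros}. Comparing the valuations of two coordinates and then applying elementary matrices is familiar from Shalom's proof of relative property (T) over polynomial rings \cite{shalom}, which builds on work of Burger \cite{burger}.

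\begin{proof}[Proof of Lemma \ref{key}]
Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that
$$wgw=\begin{pmatrix}d&c\\b&a\end{pmatrix},\qquad
u_ngu_n=\begin{pmatrix}a+ct^n&b+(a+d)t^n+ct^{2n}\\ c&d+ct^n\end{pmatrix}.$$
The first formula proves (i).

For (ii), consider the three terms $b$, $(a+d)t^n$, and $ct^{2n}$. They are not all zero, since $1$ is the only scalar matrix in $H$. Their degrees are
$$\deg b,\qquad \deg(a+d)+n,\qquad \deg c+2n,$$
so any two nonzero terms have equal degree for at most one $n$. Hence, for all but at most three $n\geq1$, the nonzero terms have distinct degrees. For such $n$, \eqref{degree} shows that their sum is nonzero and has degree at least $\deg c+2n$. Whether or not $c=0$, the sum therefore has degree greater than $\deg c$, that is, $u_ngu_n\notin A$.
\end{proof}

\begin{cor}\label{notinner}
No mean on $H\setminus\{1\}$ is invariant under conjugation.
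\end{cor}

\begin{proof}
Let $\mu$ be such a mean. By (i), $2\mu(A)\geq 1$. By (ii), the indicator functions of $u_1Au_1,\ldots,u_7Au_7$ have sum at most $3$, so $7\mu(A)\leq 3$. Thus $\frac12\leq\mu(A)\leq\frac37$, which is absurd.
\end{proof}

What remains is standard.

\begin{proof}[Proof of Theorem \ref{main}]
The groups $G$ and $H$ are countable, and $H$ is not inner amenable by Corollary \ref{notinner}. Finitely many elements of $K$ lie in a finite subfield, so $G$ is locally finite and hence amenable.

Replacing each group variable by four field variables turns a sentence about $\SL_2$ of a field into a sentence about the field. Since $K$ and $F$ are elementarily equivalent, so are $G$ and $H$.

The uniform measure on a finite nontrivial conjugacy class of $H$ would contradict Corollary \ref{notinner}, so $H$ is ICC. For each $m$, the assertion that every nontrivial element has at least $m$ conjugates is a first-order sentence, so $G$ is ICC as well.
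\end{proof}

\section{The application to operator algebras}

Goldbring \cite[Section 3]{goldbring} went on to show that the group von Neumann algebras $L(G)$ and $L(H)$ are not elementarily equivalent. We can read this off from a quantitative form of Corollary \ref{notinner}. Put $S_0:=\{w,u_1,\ldots,u_7\}$.

\begin{lem}\label{gap}
For every mean $\mu$ on $H\setminus\{1\}$, there is $s\in S_0$ such that $|\mu(sAs)-\mu(A)|\geq\frac1{21}$.
\end{lem}

\begin{proof}
Let $\epsilon:=\max_{s\in S_0}|\mu(sAs)-\mu(A)|$. Lemma \ref{key} gives $1\leq 2\mu(A)+\epsilon$ and $7(\mu(A)-\epsilon)\leq 3$, whence $7\leq 14\mu(A)+7\epsilon\leq 6+21\epsilon$.
\end{proof}

A II$_1$ factor has \textbf{property Gamma} if, for all elements $x_1,\ldots,x_k$ and all $\epsilon>0$, it contains a unitary $v$ of trace zero with $\|x_iv-vx_i\|_2<\epsilon$ for each $i$.

\begin{prop}
Every unitary $v\in L(H)$ of trace zero satisfies $\|sv-vs\|_2\geq\frac1{42}$ for some $s\in S_0$. Consequently, the II$_1$ factors $L(G)$ and $L(H)$ are not elementarily equivalent.
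\end{prop}

\begin{proof}
We argue as in \cite[Section 6.2]{MvN}. View $v$ as a unit vector in $\ell^2(H\setminus\{1\})$, and define a mean by $\mu(B):=\|P_Bv\|_2^2$, where $P_B$ is the projection onto $\ell^2(B)$. For $s$ as in Lemma \ref{gap},
$$\tfrac1{21}\leq\big|\|P_A(svs)\|_2^2-\|P_Av\|_2^2\big|\leq 2\|svs-v\|_2=2\|sv-vs\|_2.$$
In particular, $L(H)$ fails to have property Gamma. Since $G$ is locally finite, $L(G)$ is hyperfinite and so does have property Gamma \cite[Section 6.1]{MvN}. Finally, this property is preserved by elementary equivalence of II$_1$ factors \cite[3.2.2]{FHS}.
\end{proof}

\section{The failure of uniform inner amenability}

We recall some terminology from \cite[Section 4]{goldbring}. Given a finite subset $S$ of a group and $\epsilon>0$, a nonempty finite subset $T$ is an \textbf{$(S,\epsilon)$-c-F\o lner set} if $|sTs^{-1}\triangle T|<\epsilon|T|$ for each $s\in S$. The group is \textbf{uniformly inner amenable} if for each $n\geq1$ there is a bound $f(n)$ such that every $S$ of size at most $n$ admits an $(S,\frac1n)$-c-F\o lner set of size between $n$ and $f(n)$.

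Goldbring deduced from Theorem \ref{main} that $G=\SL_2(K)$ is not uniformly inner amenable. In fact, there is already no possible value for $f(21)$:

\begin{prop}
For each $m\geq2$, there is a set $S\subseteq G$ of size $8$ that admits no $(S,\frac1{21})$-c-F\o lner set $T\subseteq G$ with $2\leq|T|\leq m$.
\end{prop}

\begin{proof}
For fixed $m$ the assertion is a first-order sentence, so it is enough to prove it in $H$, where we take $S=S_0$. Let $T\subseteq H$ be finite with $|T|\geq2$, and let $\mu$ be the uniform measure on $T':=T\setminus\{1\}$. Take $s$ as in Lemma \ref{gap}. Since $sT's$ and $T'$ have the same size and $2|T'|\geq|T|$, we get
$$\frac1{21}\leq\frac{\big||A\cap sT's|-|A\cap T'|\big|}{|T'|}\leq\frac{|sT's\triangle T'|}{2|T'|}\leq\frac{|sTs\triangle T|}{|T|}.$$
Thus $T$ is not an $(S_0,\frac1{21})$-c-F\o lner set.
\end{proof}

\begin{thebibliography}{9}

\bibitem{burger} M. Burger, \emph{Kazhdan constants for $\SL(3,\bb Z)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

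\bibitem{effros} E. G. Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem{FHS} I. Farah, B. Hart, and D. Sherman, \emph{Model theory of operator algebras III: elementary equivalence and II$_1$ factors}, Bull. Lond. Math. Soc. \textbf{46} (2014), 609--628.

\bibitem{goldbring} I. Goldbring, \emph{A non-uniformly inner amenable group}, arXiv:2311.15409 (2023).

\bibitem{marker} D. Marker, \emph{Model theory: an introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators. IV}, Ann. of Math. (2) \textbf{44} (1943), 716--808.

\bibitem{rosenblatt} J. Rosenblatt, \emph{Uniqueness of invariant means for measure-preserving transformations}, Trans. Amer. Math. Soc. \textbf{265} (1981), 623--636.

\bibitem{shalom} Y. Shalom, \emph{Bounded generation and Kazhdan's property (T)}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 145--168.

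\bibitem{TD} R. D. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628.

\end{thebibliography}

\end{document}
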